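\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{The least faithful degree of the right-angled Artin groups of hyperbolic polytopes and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In 2016, Button took up the problem of finding the least degree of a faithful linear representation of a right-angled Artin group. We solve it for the groups of compact right-angled polytopes in hyperbolic $d$-space: the least degree is $d+1$, whatever the number of facets. We also prove that every coherent right-angled Artin group of cohomological dimension $d$ embeds in $\SL(d+1,\R)$ and in $\SU(d+1)$, and that this bound is sharp for every $d$. Both results come from a faithfulness theorem for groups generated by pseudo-reflections with independent eigenvalues.
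\end{abstract}

\section{Introduction}

The \emph{right-angled Artin group} of a finite simple graph $\Gamma$ with vertex set $I$ is
\[
A_\Gamma:=\langle\, s_i\ (i\in I)\ :\ s_is_j=s_js_i\ \text{whenever $i$ and $j$ are adjacent}\,\rangle .
\]
We call two vertices \emph{opposite} if they are distinct and not adjacent. For a group $G$, denote by $m(G)$ the least $r$ such that $G$ embeds in $\GL(r,\C)$.

In 1994, Humphries \cite{Hu} proved that $A_\Gamma$ is linear. Hsu--Wise \cite{HW} and Davis--Januszkiewicz \cite{DJ} embedded $A_\Gamma$ in a right-angled Coxeter group, which gives $m(A_\Gamma)\le 2|I|$. In 2007, Wang \cite{Wa} studied discrete faithful representations of these groups in Lie groups of higher rank, with the pentagon as the main example. In 2016, Button \cite{Bu} asked for the exact value of $m(A_\Gamma)$. He treated the degrees one and two, and found the value for many small graphs.

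Recently, Bharathram, Birman and Brendle \cite{BBB} gave a proof that the Burau representation of the braid group $B_4$ is faithful. The group of the pentagon embeds in $B_4$ by \cite{Ko}, and it contains the groups of all forests and all longer cycles \cite{KK}. Hence \cite{BBB} yields $m(A_\Gamma)\le 3$ for these graphs, with unitary representations by \cite{Sq}. All these groups have cohomological dimension at most two.

In this paper, we obtain exact degrees in higher dimensions. For a compact right-angled polytope $\Pi$ in the hyperbolic space $\mathbb{H}^d$, let $\Gamma(\Pi)$ be the graph whose vertices are the facets of $\Pi$, two facets being adjacent when they meet.

\begin{theorem}\label{thm:polytope}
Let $\Pi$ be a compact right-angled polytope in $\mathbb{H}^d$, $d\ge2$. Then $A_{\Gamma(\Pi)}$ embeds in $\SL(d+1,\R)$, and it does not embed in $\GL(d,K)$ for any field $K$. In particular, $m(A_{\Gamma(\Pi)})=d+1$.
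\end{theorem}

For example, the group of the $120$-cell has $120$ generators and least degree $5$. By Andreev's theorem \cite{An}, the case $d=3$ shows that $m(A_\Gamma)=4$ whenever $\Gamma$ is the $1$-skeleton of a flag triangulation of the $2$-sphere with no induced $4$-cycle.

Our second result concerns every dimension. A graph is \emph{chordal} if it has no induced cycle of length at least four. Droms \cite{Dr} showed that $A_\Gamma$ is coherent exactly when $\Gamma$ is chordal. The cohomological dimension of $A_\Gamma$ is the largest size of a clique in $\Gamma$.

\begin{theorem}\label{thm:chordal}
Let $\Gamma$ be a chordal graph whose largest clique has $d\ge1$ vertices. Then $A_\Gamma$ embeds in $\SL(d+1,\R)$ and in $\SU(d+1)$. For every $d$, there is such a graph for which $A_\Gamma$ does not embed in $\GL(d,K)$ for any field $K$.
\end{theorem}

The embeddings are supplied by the following criterion. In part (a), the vectors $v_i$ are normal to hyperplanes of real or complex hyperbolic $d$-space, any two of which are orthogonal or ultraparallel. Part (b) applies to every graph which is not complete, with some $r\le|I|$.

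\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a finite graph which is not complete.
\begin{enumerate}
\item[(a)] Let $\mathbb{F}$ be $\R$ or $\C$, and give $\mathbb{F}^{d+1}$ a Hermitian form of signature $(d,1)$. Suppose that there are vectors $v_i$, $i\in I$, such that $\langle v_i,v_i\rangle=1$, $\langle v_i,v_j\rangle=0$ for adjacent $i,j$, and $|\langle v_i,v_j\rangle|>1$ for opposite $i,j$. Then $A_\Gamma$ embeds in $\SL(d+1,\mathbb{F})$.
\item[(b)] Suppose that there is a real matrix $(a_{ij})_{i,j\in I}$ of rank $r$ such that $a_{ii}=1$, $a_{ij}=0$ for adjacent $i,j$, and $a_{ij}<0$, $a_{ij}a_{ji}>1$ for opposite $i,j$. Then $A_\Gamma$ embeds in $\SL(r,\R)$.
\end{enumerate}
\end{theorem}

Up to a factor $2$, the matrices in (b) are Cartan matrices of Vinberg's reflection representations of the right-angled Coxeter group of $\Gamma$ \cite{V1}. We keep the mirrors of the reflections and replace their eigenvalues $-1$ by independent variables. The image of a word is then a Laurent polynomial whose coefficients are sums of products of projections. We decide which of these products vanish, and we find a monomial to which exactly one nonzero product contributes. The sign argument for (b) is modelled on the classical one of Tits and Vinberg for reflection groups.

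We do not determine $m(A_\Gamma)$ for all graphs, and we do not claim that our representations are discrete. For $d=2$, the existence of complex representations of degree three in Theorems \ref{thm:polytope} and \ref{thm:chordal} also follows from \cite{BBB}, as explained above. Our proofs do not use \cite{BBB}.

The paper has four further sections. Section 2 studies products of projections, and Section 3 proves Theorem \ref{thm:criterion}. Section 4 gives the lower bound and proves Theorem \ref{thm:polytope}. Section 5 proves Theorem \ref{thm:chordal}.

\section{Products of Projections}

Throughout Sections 2 and 3, the graph $\Gamma$ is not complete.

\begin{definition}
A \emph{$\Gamma$-system} in a finite-dimensional real or complex vector space $V$ consists of vectors $v_i\in V$ and linear forms $\varphi_i\in V^*$, $i\in I$, such that $\varphi_i(v_i)=1$ and $\varphi_i(v_j)=0$ for adjacent $i,j$. Define projections
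\[
P_ix:=\varphi_i(x)v_i,\qquad Q_i:=1-P_i .
\]
\end{definition}

For adjacent $i,j$, we have
\begin{equation}\label{eq:adj}
P_iP_j=P_jP_i=0,\qquad \varphi_i\circ Q_j=\varphi_i .
\end{equation}
In particular, $P_i$ and $Q_i$ commute with $P_j$ and $Q_j$.

\begin{definition}
A $\Gamma$-system is \emph{separated} if there is a subset $\Omega\subset V$ with the following properties.
\begin{enumerate}
\item[(S1)] Some $x_0\in\Omega$ satisfies $\varphi_i(x_0)\ne0$ for every $i$.
\item[(S2)] If $i$ and $k$ are opposite, then $\varphi_k(v_i)\ne0$.
\item[(S3)] Suppose either that $x\in\Omega$ and $\varphi_k(x)\ne0$, or that $x=v_i$ for a vertex $i$ opposite to $k$. Then $Q_kx\in\Omega$, and $\varphi_j(Q_kx)\ne0$ for every $j$ opposite to $k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ball}
Under the hypotheses of Theorem \ref{thm:criterion}(a), the vectors $v_i$ and the forms $\varphi_i(x):=\langle x,v_i\rangle$ make a separated $\Gamma$-system.
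\end{lemma}

\begin{proof}
Put $\Omega:=\{x:\langle x,x\rangle<0\}$. This set is open and nonempty, which gives (S1), and (S2) is part of the hypotheses. We have
\[
\langle Q_kx,Q_kx\rangle=\langle x,x\rangle-|\varphi_k(x)|^2 .
\]
The right-hand side is negative in both cases of (S3), so $Q_kx\in\Omega$. Let $j$ be opposite to $k$. The Gram determinant of $v_j,v_k$ is negative. Hence these vectors span a plane of signature $(1,1)$, whose orthogonal complement contains no negative vector. The negative vector $Q_kx$ is orthogonal to $v_k$, so it is not orthogonal to $v_j$.
\end{proof}

\begin{lemma}\label{lem:cartan}
Under the hypotheses of Theorem \ref{thm:criterion}(b), there is a separated $\Gamma$-system in $\R^r$.
\end{lemma}

\begin{proof}
Since the matrix has rank $r$, we can write $a_{ij}=\varphi_i(v_j)$ with vectors and forms on $\R^r$. Then (S2) holds. Put
\[
\Omega:=\{x:\varphi_i(x)\le0\ \text{for all } i\}.
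\]
We have $\varphi_k(Q_kx)=0$ and
\begin{equation}\label{eq:fire}
\varphi_j(Q_kx)=\varphi_j(x)-a_{jk}\varphi_k(x).
\end{equation}
In both cases of (S3), $\varphi_k(x)<0$. Suppose that $j\ne k$ and $\varphi_j(x)\le0$. Then (\ref{eq:fire}) is nonpositive, and it is negative if $j$ is opposite to $k$. The only remaining case is $x=v_i$ and $j=i$, where (\ref{eq:fire}) equals $1-a_{ik}a_{ki}<0$. This proves (S3).

For (S1), let $J$ be a connected component of the complement graph of $\Gamma$. If $J=\{i\}$, put $x_J:=-v_i$. Otherwise, the matrix $(\delta_{ij}-a_{ij})_{i,j\in J}$ is nonnegative and irreducible. Its spectral radius $\beta$ is at least $\sqrt{a_{ij}a_{ji}}>1$, where $i,j\in J$ are opposite. Take a positive eigenvector $(c_j)$ for $\beta$ and put $x_J:=\sum_{j\in J}c_jv_j$, so that $\varphi_i(x_J)=(1-\beta)c_i$ for $i\in J$. In both cases, $\varphi_i(x_J)$ is negative for $i\in J$ and zero for $i\notin J$. Thus $x_0:=\sum_Jx_J$ satisfies (S1).
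\end{proof}

Call a sequence $(i_1,\dots,i_N)$ of vertices \emph{reduced} if between any two equal terms there is a term opposite to them. We refer to $1,\dots,N$ as \emph{positions} and to $i_p$ as the \emph{letter} at $p$. Let $\prec$ be the transitive closure of the relation
\[
p<p',\quad\text{and $i_p$, $i_{p'}$ are equal or opposite}.
\]
This partial order is the heap of the sequence in the sense of Viennot \cite{Vi}. For a set $S$ of positions, define
\[
E_S:=X_N\cdots X_1,\qquad
X_p:=\begin{cases}P_{i_p}&(p\in S),\\ Q_{i_p}&(p\notin S).\end{cases}
\]

Any two linear extensions of $\prec$ are connected by interchanges of consecutive incomparable positions, and such positions have adjacent letters. Therefore, we may list the positions according to any linear extension of $\prec$. By (\ref{eq:adj}), this does not change $E_S$. It also preserves $\prec$ and the reducedness of the sequence.

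\begin{lemma}\label{lem:chain}
Fix a separated $\Gamma$-system and a reduced sequence. If $S$ is not a chain for $\prec$, then $E_S=0$. If $S$ is a nonempty chain, then $E_S$ has rank one.
\end{lemma}

\begin{proof}
Suppose that $p,p'\in S$ are incomparable. List first the positions lying below $p$ or $p'$, then $p$ and $p'$, and then the others. The product now contains the factor $P_{i_{p'}}P_{i_p}$, which is zero by (\ref{eq:adj}).

Next, suppose that $S=\{p_1\prec\cdots\prec p_n\}$ with $n\ge1$. The rank of $E_S$ is at most one, so it suffices to show that $E_Sx_0\neq0$. Let $B_0$ consist of the positions $p$ with $p\not\succeq p_1$. For $1\le h<n$, let $B_h$ consist of those with $p\succ p_h$ and $p\not\succeq p_{h+1}$. Let $B_n$ consist of those with $p\succ p_n$. Keeping the original order inside each $B_h$, we obtain a linear extension
\[
B_0,\ p_1,\ B_1,\ p_2,\ \dots,\ p_n,\ B_n .
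\]

Fix $h$. Let $k_1,\dots,k_l$ be the letters of $B_h$ in order, and let $k_{l+1}$ be the letter at $p_{h+1}$ if $h<n$. If $h=0$, put $z_0:=x_0$. If $h\ge1$, let $k_0$ be the letter at $p_h$ and put $z_0:=v_{k_0}$. Define $z_u:=Q_{k_u}z_{u-1}$ for $1\le u\le l$. We prove the following by induction on $u\ge1$.
\begin{enumerate}
\item[(i)] $\varphi_{k_u}(z_{u-1})\ne0$ whenever $k_u$ is defined.
\item[(ii)] If $u\le l$, then $z_u\in\Omega$ and $\varphi_j(z_u)\ne0$ for every $j$ opposite to $k_u$.
\end{enumerate}

Let $u'<u$ be the largest index for which $k_{u'}$ is defined and is equal or opposite to $k_u$. If $h\ge1$, such an index exists, because the position of $k_u$ lies above $p_h$. If there is no such index, then $h=0$, and (\ref{eq:adj}) and (S1) give
\[
\varphi_{k_u}(z_{u-1})=\varphi_{k_u}(x_0)\ne0 .
\]
Otherwise, all the letters between $k_{u'}$ and $k_u$ are adjacent to $k_u$. By reducedness, $k_{u'}$ is then opposite to $k_u$. By (\ref{eq:adj}),
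\[
\varphi_{k_u}(z_{u-1})=\varphi_{k_u}(z_{u'}).
\]
This is nonzero by (S2) if $u'=0$, and by (ii) if $u'\ge1$. Hence (i) holds. Now (ii) follows from (S3): either $z_{u-1}\in\Omega$, or $u=1$, $h\ge1$ and $z_0=v_{k_0}$ with $k_0$ opposite to $k_1$.

For $h<n$, statement (i) with $u=l+1$ shows that $P_{k_{l+1}}z_l$ is a nonzero multiple of $v_{k_{l+1}}$, which is the initial vector of the next block. Consequently, $E_Sx_0$ is a nonzero multiple of the final vector $z_l$ of the block $B_n$. If $B_n$ is empty, this vector is $v_{k_0}\ne0$. If not, we have seen that $k_l$ has an opposite vertex, and so $z_l\ne0$ by (ii).
\end{proof}

\section{The Leading Coefficient}

Let $t_i$, $i\in I$, be independent variables. For a $\Gamma$-system, define the \emph{pseudo-reflections}
\[
R_i:=Q_i+t_iP_i,\qquad\text{so that}\qquad R_i^e=Q_i+t_i^eP_i\quad(e\in\mathbb{Z}).
\]
By (\ref{eq:adj}), the assignment $s_i\mapsto R_i$ defines a representation $\rho$ of $A_\Gamma$ over the ring of Laurent polynomials in the $t_i$.

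\begin{lemma}\label{lem:main}
If the $\Gamma$-system is separated, then $\rho(g)$ is not a scalar matrix for any $g\ne1$.
\end{lemma}

\begin{proof}
Write $g=s_{i_N}^{e_N}\cdots s_{i_1}^{e_1}$ with $N$ as small as possible. Then every $e_p$ is nonzero. The sequence $(i_1,\dots,i_N)$ is reduced, since otherwise two syllables could be brought together and merged. Replacing $g$ by $g^{-1}$ if necessary, we may assume that some $e_p$ is positive. Expanding the product and applying Lemma \ref{lem:chain}, we obtain
\begin{equation}\label{eq:expand}
\rho(g)=\sum_{S\ \mathrm{a\ chain}}t^SE_S,\qquad t^S:=\prod_{p\in S}t_{i_p}^{e_p},
\end{equation}
where the empty chain is included.

Identify $I$ with $\{1,\dots,|I|\}$. Put $S_0:=\emptyset$ and, successively,
\[
S_i:=S_{i-1}\cup\{p:\ i_p=i,\ e_p>0,\ p\text{ is comparable with every element of }S_{i-1}\}.
\]
Positions with equal letters are comparable, so $S^*:=S_{|I|}$ is a chain. It is nonempty, because some $e_p$ is positive.

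Let $S\ne S^*$ be any chain, and let $i$ be the least letter at a position belonging to exactly one of $S$ and $S^*$. Then $S\supset S_{i-1}$. Hence every $p\in S$ with $i_p=i$ and $e_p>0$ belongs to $S^*$. Among the positions with letter $i$, the chain $S$ thus differs from $S^*$ only by omitting positions with positive exponent and adding positions with negative exponent. It follows that $t_i$ has a strictly smaller exponent in $t^S$ than in $t^{S^*}$.

Therefore, the coefficient of the monomial $t^{S^*}$ in (\ref{eq:expand}) is exactly $E_{S^*}$, which has rank one by Lemma \ref{lem:chain}. On the other hand, $\dim V\ge2$. Indeed, if $\dim V=1$, then $Q_k=0$ for every $k$, which contradicts (S3) for an opposite pair. Thus $E_{S^*}$ is not scalar, and neither is $\rho(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:ball} or Lemma \ref{lem:cartan}, we have a separated $\Gamma$-system in a space of dimension $r$, where $r=d+1$ in case (a). The entries of the matrices $P_i$ generate a countable field. Choose positive real numbers $\tau_i$ which are algebraically independent over this field, and substitute $t_i=\tau_i^r$. By Lemma \ref{lem:main}, the specialized matrix $\rho(g)$ is still not scalar for $g\ne1$. Hence
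\begin{equation}\label{eq:scaled}
s_i\longmapsto\tau_i^{-1}\left(Q_i+\tau_i^rP_i\right)
\end{equation}
is a faithful representation. Its matrices have determinant $1$, and they are real when the system is real.
\end{proof}

\begin{remark}
The strict inequalities in Theorem \ref{thm:criterion} are needed for this construction. If $\varphi_i(v_j)\varphi_j(v_i)=1$, then $R_i$ and $R_j$ both fix $v_j-\varphi_i(v_j)v_i$, and both act trivially modulo the span of $v_i$ and $v_j$. They are then simultaneously triangularizable, so they do not generate a free group of rank two.
\end{remark}

\section{Right-Angled Polytopes}

The \emph{link} of a vertex is the subgraph induced on its neighbours. A graph is a \emph{join} if its vertices split into two nonempty sets such that each vertex of the first set is adjacent to each vertex of the second.

We use the following facts from \cite[Corollary 1.5 and Sections 7--8]{Os}. If a graph $\Lambda$ has at least two vertices and is not a join, then $A_\Lambda$ is acylindrically hyperbolic. An infinite normal subgroup of an acylindrically hyperbolic group is again acylindrically hyperbolic, and such a group is neither abelian nor a direct product of two infinite groups. Since $A_\Lambda$ is torsion-free, it therefore has no nontrivial abelian normal subgroup, and any two of its nontrivial normal subgroups intersect nontrivially.

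\begin{lemma}\label{lem:link}
Let $i$ be a vertex of $\Gamma$ which has an opposite vertex. Suppose that the link $\Lambda$ of $i$ has at least two vertices and is not a join. Let $K$ be an algebraically closed field. If $A_\Gamma$ embeds in $\GL(r,K)$, then $A_\Lambda$ embeds in $\GL(r-1,K)$.
\end{lemma}

\begin{proof}
The element $s_i$ is not central, so its matrix is not scalar and has an eigenspace $U$ with $0<\dim U<r$. The subgroup $A_\Lambda$ commutes with $s_i$ and hence preserves $U$. Let $N_1$ and $N_2$ be the kernels of its actions on $U$ and on $K^r/U$. The normal subgroup $N_1\cap N_2$ embeds in the additive group $\mathrm{Hom}(K^r/U,U)$, so it is trivial. Consequently, $N_1$ or $N_2$ is trivial.
\end{proof}

We also recall the standard description of a compact right-angled polytope $\Pi\subset\mathbb{H}^d$; see \cite{V2}. Let $v_i\in\R^{d,1}$ be the outward unit normals of its facets.
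\begin{itemize}
\item Every nonzero vector of the cone $\{x:\langle x,v_i\rangle\le0\text{ for all }i\}$ is negative.
\item If two facets meet, then $\langle v_i,v_j\rangle=0$. If they are disjoint, then $\langle v_i,v_j\rangle<-1$.
\item Facets which meet pairwise have a common point. Hence, for $d\ge2$, each facet $F$ is a compact right-angled polytope in $\mathbb{H}^{d-1}$, and $\Gamma(F)$ is the link of $F$ in $\Gamma(\Pi)$.
\end{itemize}
For $d=1$, the polytope is a segment and its graph consists of two opposite vertices.

\begin{lemma}\label{lem:join}
For $d\ge1$, the graph $\Gamma(\Pi)$ is not a join.
\end{lemma}

\begin{proof}
Suppose that it is a join. If both sides contained a pair of opposite vertices, then $\R^{d,1}$ would contain two orthogonal planes of signature $(1,1)$, which is impossible. Thus one side is a clique, and some $v_i$ is orthogonal to all the other normals. For $x$ in the cone above, the vector $x-sv_i$ lies in the cone for every $s\ge0$. This vector is positive for large $s$, a contradiction.
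\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
The normals of $\Pi$ satisfy the hypotheses of Theorem \ref{thm:criterion}(a) with $\mathbb{F}=\R$, which gives the embedding in $\SL(d+1,\R)$.

For the lower bound, we may assume that $K$ is algebraically closed. We use induction on $d$, starting from $d=1$, where the group is free of rank two and so does not embed in $\GL(1,K)$. Let $d\ge2$ and let $F$ be a facet. By Lemma \ref{lem:join}, the vertex $F$ has an opposite vertex, and its link $\Gamma(F)$ is not a join. By Lemma \ref{lem:link}, an embedding of $A_{\Gamma(\Pi)}$ in $\GL(d,K)$ would give an embedding of $A_{\Gamma(F)}$ in $\GL(d-1,K)$. This contradicts the induction hypothesis.
\end{proof}

\section{Chordal Graphs and the Unitary Group}

The vertices of a chordal graph can be ordered so that the earlier neighbours of each vertex $i$ form a clique $C_i$ \cite{FG}. Fix such an order. If the largest clique has $d$ vertices, then $|C_i|\le d-1$.

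\begin{lemma}\label{lem:stack}
A chordal graph whose largest clique has $d$ vertices admits vectors $v_i\in\R^{d,1}$ as in Theorem \ref{thm:criterion}(a).
\end{lemma}

\begin{proof}
We choose the vectors in order. Suppose that $v_j$ has been chosen for all $j<i$. The vectors $v_c$, $c\in C_i$, are orthonormal. Their orthogonal complement $W$ has signature $(d-|C_i|,1)$, so $\dim W\ge2$. For $j<i$ with $j\notin C_i$, let $w_j$ be the orthogonal projection of $v_j$ to $W$. Then
\[
\langle w_j,w_j\rangle=1-\sum_{c\in C_i}\langle v_j,v_c\rangle^2 .
\]
This equals $1$ if $j$ is adjacent to every vertex of $C_i$, and it is negative otherwise. In particular, it is never zero.

If $\dim W=2$, no nonzero isotropic vector of $W$ is orthogonal to $w_j$. If $\dim W\ge3$, those orthogonal to $w_j$ form a nowhere dense subset of the isotropic cone. In either case, there is a nonzero isotropic $\xi\in W$ such that
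\[
\langle\xi,v_j\rangle=\langle\xi,w_j\rangle\ne0\qquad(j<i,\ j\notin C_i).
\]
Choose an isotropic $\xi'\in W$ with $\langle\xi,\xi'\rangle=1/2$, and put $v_i:=s\xi+s^{-1}\xi'$. This is a unit vector orthogonal to every $v_c$, $c\in C_i$. For large $s$, we have $|\langle v_i,v_j\rangle|>1$ for all the other $j<i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chordal}]
If $\Gamma$ is complete, then $A_\Gamma=\mathbb{Z}^d$ embeds in the diagonal subgroups of both groups. Assume that $\Gamma$ is not complete. Lemma \ref{lem:stack} and Theorem \ref{thm:criterion}(a) give the embedding in $\SL(d+1,\R)$.

To pass to the unitary group, let $x\cdot y$ be the standard symmetric bilinear form in $d+1$ coordinates. Let $y_i$, $i\in I$, be vectors whose coordinates are independent variables. Define recursively
\begin{equation}\label{eq:gs}
w_i:=y_i-\sum_{c\in C_i}\frac{y_i\cdot w_c}{w_c\cdot w_c}\,w_c,\qquad
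P_ix:=\frac{x\cdot w_i}{w_i\cdot w_i}\,w_i .
\end{equation}
Since each $C_i$ is a clique, induction shows that $w_i\cdot w_j=0$ for adjacent $i,j$. Thus $s_i\mapsto Q_i+t_iP_i$ defines a representation $\rho$ with entries in $\mathbb{Q}(y)[t_i^{\pm1}:i\in I]$.

Identify $\R^{d,1}\otimes\C$ isometrically with $(\C^{d+1},\cdot)$ by multiplying the last coordinate by $\sqrt{-1}$. Substitute for $y_i$ the vector $v_i$ of Lemma \ref{lem:stack}. Then $w_i$ becomes $v_i$, and all the denominators in (\ref{eq:gs}) become $1$. In particular, they are nonzero rational functions. Under this substitution, $\rho$ becomes a conjugate of the representation of the separated system of Lemma \ref{lem:ball}. By Lemma \ref{lem:main}, the matrix $\rho(g)$ is not scalar after the substitution for $g\ne1$, so it was not scalar before.

Now choose real values for the coordinates of the $y_i$, and complex numbers $\tau_i$ of modulus one, which together are algebraically independent over $\mathbb{Q}$. Put $t_i=\tau_i^{d+1}$. Each $\rho(g)$ with $g\ne1$ remains nonscalar, and each $P_i$ becomes a real orthogonal projection. Formula (\ref{eq:scaled}) with $r=d+1$ therefore embeds $A_\Gamma$ in $\SU(d+1)$.

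It remains to prove sharpness. Let $\Gamma_d$ be the graph on $\{1,\dots,2d\}$ in which $i$ and $j$ are adjacent when $0<|i-j|<d$. The earlier neighbours of each vertex form a clique, so $\Gamma_d$ is chordal, and its largest clique has $d$ vertices. The vertex $1$ is opposite to $d+1,\dots,2d$, and the vertex $2d$ is opposite to $1,\dots,d$. Hence the complement of $\Gamma_d$ is connected, and $\Gamma_d$ is not a join.

For $d\ge2$, the link of the vertex $d$ has the vertices $1,\dots,d-1,d+1,\dots,2d-1$. Lowering the last $d-1$ labels by one identifies this link with $\Gamma_{d-1}$. The group $A_{\Gamma_1}$ is free of rank two. Induction with Lemma \ref{lem:link} now shows that $A_{\Gamma_d}$ does not embed in $\GL(d,K)$ for any field $K$.
\end{proof}

\begin{remark}
The same argument embeds the group of the cycle of length $n\ge5$ in $\SU(3)$. Define $w_1,\dots,w_{n-1}$ by (\ref{eq:gs}) for the path on the first $n-1$ vertices, and let $w_n$ be the cross product $w_{n-1}\times w_1$. The required specialization is given by the normals of a compact right-angled hyperbolic $n$-gon.
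\end{remark}

\begin{thebibliography}{99}
\bibitem{An} E. M. Andreev, \emph{Convex polyhedra in Loba\v{c}evski\u{\i} spaces}, Mat. Sb. (N.S.) \textbf{81} (1970), 445--478.
\bibitem{BBB} V. Bharathram, J. S. Birman and T. E. Brendle, \emph{The Burau representation of the braid group is faithful for $n=4$}, arXiv:2607.05283 (2026).
\bibitem{Bu} J. O. Button, \emph{Minimal dimension faithful linear representations of common finitely presented groups}, arXiv:1610.03712 (2016).
\bibitem{DJ} M. W. Davis and T. Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra \textbf{153} (2000), 229--235.
\bibitem{Dr} C. Droms, \emph{Graph groups, coherence, and three-manifolds}, J. Algebra \textbf{106} (1987), 484--489.
\bibitem{FG} D. R. Fulkerson and O. A. Gross, \emph{Incidence matrices and interval graphs}, Pacific J. Math. \textbf{15} (1965), 835--855.
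\bibitem{HW} T. Hsu and D. T. Wise, \emph{On linear and residual properties of graph products}, Michigan Math. J. \textbf{46} (1999), 251--259.
\bibitem{Hu} S. P. Humphries, \emph{On representations of Artin groups and the Tits conjecture}, J. Algebra \textbf{169} (1994), 847--862.
\bibitem{KK} S. Kim and T. Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. \textbf{17} (2013), 493--530.
\bibitem{Ko} T. Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012), 1541--1590.
\bibitem{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.
\bibitem{Sq} C. C. Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. \textbf{90} (1984), 199--202.
\bibitem{Vi} G. X. Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, Lecture Notes in Math. \textbf{1234}, Springer, 1986, 321--350.
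\bibitem{V1} \`E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. \textbf{5} (1971), 1083--1119.
\bibitem{V2} \`E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no.~1, 31--75.
\bibitem{Wa} S. Wang, \emph{Representations of surface groups and right-angled Artin groups in higher rank}, Algebr. Geom. Topol. \textbf{7} (2007), 1099--1117.
\end{thebibliography}

\end{document}
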